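\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\rad}{rad}

\title{Orbital carriers and inheritance of arbitrary period\\ in discrete-time quadratic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all periods for which the map $x_{t+1}=2-x_t^2$ has an {\sl orbital carrier}, a single polynomial from which each orbit is selected by the sum of its points. Two orbits of equal period can share their sum only if it is $0$ or $-1$. Carriers exist for every prime period but, contrary to what has been asserted, not for every period: the periods that have one form a set of density between $0.51$ and $0.59$. No finite list of polynomial averages repairs this failure. In contrast, the product of $2x+5$ along the orbit distinguishes all periodic orbits, and gives an explicit carrier for every period. {\sl Orbital inheritance} is also classified for all periods. A polynomial with just two fibers made of periodic points must be a Chebyshev polynomial, up to an affine map. For $x_{t+1}=a-x_t^2$ with any integer $a\neq0,2$, no orbit of period four or more has heirs.

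\medskip\noindent
{\it Keywords:} Orbital carriers; Orbital inheritance; Quadratic dynamics; Gaussian periods.
\end{abstract}

\section{Introduction}

Periodic orbits organize chaotic motion, and they are the input of the trace formulas used to compute averages and spectra. When the equations of motion are polynomial, each orbit obeys an exact algebraic equation. One may then ask whether a given quantity identifies an orbit, or whether one orbit is an exact transform of another. Approximate orbital points cannot decide such questions. Symbolic computation can, but only for a few periods, because the degrees involved double at each step.

The simplest setting is the quadratic map $f_a(x)=a-x^2$, in particular its partition generating limit
\begin{equation}
x_{t+1}=f(x_t)=2-x_t^2 . \label{map}
\end{equation}
For this map, Gallas \cite{g20} studied two structures. The first is the {\sl orbital carrier}, a polynomial $\psi_k(x,\sigma)$ that becomes the equation of any chosen period-$k$ orbit when $\sigma$ is set equal to the sum of its points. The admissible sums are the roots of an auxiliary polynomial $\mathbb S_k(\sigma)$. He gave carriers for $k=4,5,6$ and stated that they can be found for arbitrary periods, although he also noticed a double root of $\mathbb S_{12}$. A sequel \cite{g20b} lists $\mathbb S_k$ up to $k=10$. For low periods, the sum has also served as a coordinate on the whole quadratic and H\'enon families \cite{morton,eg02,kosunen}.

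The second structure is {\sl orbital inheritance} \cite{epl,pre}: a nonlinear substitution in the equation of known orbits may produce the equation of new ones. Ref.~\cite{g20} reports the cases found for $k\le12$. It conjectures that inheritance links polynomials whose discriminants involve the same primes, leaves open whether other links exist, asks about $k=14,15,16,18$, and suggests that inheritance dominates at high periods. Other integer and rational values of $a$ are proposed as an open problem in Ref.~\cite{g20b}.

Our aim is to treat both structures with no bound on the period. The main results are the following.
\begin{enumerate}
\item The only possible multiple roots of $\mathbb S_k$ are $0$ and $-1$ (Theorem~\ref{t:roots}). This gives a necessary and sufficient condition for a carrier to exist (Theorem~\ref{t:exist}). It holds for more than $51\%$ of all periods and fails for more than $41\%$ (Theorem~\ref{t:density}).
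\item One fixed replacement for $\sigma$ distinguishes all periodic orbits of Eq.~(\ref{map}), and yields an explicit carrier for every period (Theorem~\ref{t:universal}).
\item Among all complex polynomials, only Chebyshev polynomials produce inheritance for Eq.~(\ref{map}), up to affine maps. Two fibers suffice to force this, whatever the degree. For the other integers $a\ne0$, no equation with four or more distinct roots has heirs (Theorem~\ref{t:rigid}).
\item All inheritance relations between clusters follow (Theorem~\ref{t:list}), together with their abundance (Theorem~\ref{t:abundance}).
\end{enumerate}

Several tools are borrowed. The orbital sums of Eq.~(\ref{map}) are Gaussian periods. For one fixed modulus, their vanishing and distinctness were settled by Evans \cite{evans} and by Diamond, Gerth and Vaaler \cite{dgv}. A carrier, however, involves many moduli at once, and the new step is to compare them. For inheritance we use the fact that a Frobenius automorphism may act on periodic points exactly as the map does. This idea was used by Medvedev and Scanlon \cite{ms}, and pursued by Xie \cite{xie}, for varieties with a Zariski dense set of periodic points. Beukers and Smyth \cite{bs} use similar conjugations to count roots of unity on curves. What we add is rigidity from a fixed small number of fibers, which is the least possible number for Eq.~(\ref{map}). The related question of which cyclotomic polynomials are compositions is answered by Berceanu \cite{berceanu}. None of our proofs relies on machine computation.

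\section{Orbital carriers for arbitrary periods}

Period always means exact period. For an orbit $O$ of Eq.~(\ref{map}), write
\[
o_O(x)=\prod_{y\in O}(x-y),\qquad \sigma_O=\sum_{y\in O}y,\qquad
\mathbb S_k(\sigma)=\prod_{O\text{ of period }k}(\sigma-\sigma_O).
\]
A {\sl $\sigma$-carrier} of period $k$ is a polynomial $\psi_k(x,\sigma)$ such that $\psi_k(x,\sigma_O)$ is a nonzero constant multiple of $o_O(x)$ for every period-$k$ orbit $O$. It exists if and only if $\mathbb S_k$ has no multiple root. Necessity is clear. For sufficiency, take
\begin{equation}
\psi_k(x,\sigma)=\sum_O o_O(x)\prod_{O'\ne O}(\sigma-\sigma_{O'}), \label{interp}
\end{equation}
where $O$ and $O'$ run over the period-$k$ orbits. The coefficients of this polynomial are Galois-invariant algebraic integers, hence integers.

\subsection{Levels and Gaussian periods}

We first recall the classical description of the periodic points. Put $X(z)=-(z+z^{-1})$. Then $f(X(z))=X(z^2)$, and $X(z)=X(w)$ only for $w=z^{\pm1}$. Thus $X(z)$ is periodic exactly when $z$ is a root of unity of odd order $n$. We call $n$ the {\sl level} of the point and of its orbit. The period is
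\[
k(n)=\min\{k\ge1:\ 2^k\equiv\pm1 \pmod n\},
\]
and $2^j\equiv\pm1\pmod n$ holds if and only if $k(n)\mid j$. The levels of periods $1,2,3,4$ are, respectively,
\begin{equation}
\{1,3\},\qquad \{5\},\qquad \{7,9\},\qquad \{15,17\}. \label{low}
\end{equation}

For $n\ge3$, the points of level $n$ are the roots of a monic irreducible polynomial $C_n(x)\in\mathbb Z[x]$ of degree $\varphi(n)/2$, where $\varphi$ is Euler's function \cite{lehmer}. The $C_n$ are the single orbits and the clusters of Ref.~\cite{g20}. For instance, the factors $o_{6,1}$, $o_{6,2}$, $c_{6,1}$, $c_{6,2}$ found there are $C_{13}$, $C_{21}$, $C_{63}$, $C_{65}$.

Let $G_n=(\mathbb Z/n\mathbb Z)^\times$, and let $H_n$ be the subgroup generated by $-1$ and $2$. It has order $2k(n)$, and $H_n/\{\pm1\}$ is cyclic. The orbits of level $n$ correspond to the cosets $bH_n$, so there are $e_n=\varphi(n)/(2k(n))$ of them. Their sums are $-\eta_b$, where
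\[
\eta_b=\sum_{h\in H_n}\zeta_n^{bh},\qquad \zeta_n=e^{2\pi i/n}.
\]
These Gaussian periods are conjugate to each other. They lie in the subfield $L_n$ of $\mathbb Q(\zeta_n)$ fixed by $H_n$, which has degree $e_n$.

Let $T_d$ be the monic Chebyshev polynomial, defined by $T_d(z+z^{-1})=z^d+z^{-d}$. For odd $d$ it is an odd function, and
\begin{equation}
T_d(x)-X(z^d)=\prod_{\omega^d=1}\big(x-X(\omega z)\big). \label{fiber}
\end{equation}

Suppose that $p$ is prime and $p^2\mid n$. The kernel of $G_n\to G_{n/p}$ is the group $J_p=\{1+tn/p\}$, of order $p$. Since $H_n$ maps onto $H_{n/p}$, there are two possibilities:
\begin{equation}
J_p\subset H_n\ \text{ and }\ k(n)=p\,k(n/p),\qquad\text{or}\qquad
J_p\cap H_n=\{1\}\ \text{ and }\ k(n)=k(n/p). \label{alt}
\end{equation}
In the first case we say that $n$ is {\sl null at $p$}. A level is {\sl null} if it is null at some prime.

\begin{lemma}\label{l:gauss}
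Let $n\ge3$ be odd.
\begin{enumerate}
\item[(a)] If $n$ is null at $p$, each orbit of level $n$ is a disjoint union of fibers of $T_p$, each having $p$ points, and its sum is $0$.
\item[(b)] If $n$ is not null, the $e_n$ orbital sums of level $n$ are nonzero and distinct, and each of them generates $L_n$.
\end{enumerate}
\end{lemma}

This is the known result for one modulus \cite{evans,dgv}. For completeness, it is proved in Appendix~\ref{a:gauss}.

\subsection{The multiple roots of $\mathbb S_k(\sigma)$}

Two examples show how sums may coincide. Levels $35$ and $39$ each consist of one orbit of period $12$ with $\sigma=-1$. This is the double root seen in Ref.~\cite{g20}. Level $99$ is null at $3$ and consists of two orbits of period $15$, both with $\sigma=0$. We now show that no third mechanism appears at any period. Define
\begin{align*}
\nu_k&=\text{the sum of $e_n$ over the null levels $n$ with $k(n)=k$},\\
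u_k&=\text{the number of pairs of odd primes $p<q$ with }k(pq)=\tfrac12(p-1)(q-1)=k.
\end{align*}

\begin{theorem}\label{t:roots}
For every $k\ge2$,
\[
\mathbb S_k(\sigma)=\sigma^{\nu_k}(\sigma+1)^{u_k}\,\widetilde{\mathbb S}_k(\sigma),
\]
where $\widetilde{\mathbb S}_k$ has only simple roots, none equal to $0$ or $-1$. Each level $n$ of period $k$ that is not null contributes to $\mathbb S_k$ one irreducible factor of degree $e_n$.
\end{theorem}

\begin{proof}
Lemma~\ref{l:gauss} gives the multiplicity of the root $0$ and the last assertion. It remains to compare different levels. Let $n$ be a level of period $k$ that is not null, and let $\sigma$ be one of its sums.

Suppose first that $\sigma$ is rational. Then $e_n=1$, so $H_n=G_n$ and $\sigma=-\mu(n)$, where $\mu$ is the M\"obius function. Since $\sigma\ne0$, the level is squarefree. If it has $r$ prime factors, $G_n$ maps onto $(\mathbb Z/2\mathbb Z)^r$. As $H_n$ has two generators, $r\le2$. For $r=1$ we get $\sigma=1$ and $n=2k+1$, so this root is simple. For $r=2$ we get $\sigma=-1$, and these levels are exactly those counted by $u_k$.

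Now suppose that $\sigma$ is irrational. We show that $k$ and $\sigma$ determine $n$. Let $c$ be the conductor of $L_n=\mathbb Q(\sigma)$, that is, the least integer with $L_n\subset\mathbb Q(\zeta_c)$. Then $c\mid n$ and $c\ge3$. The kernel $J$ of $G_n\to G_c$ fixes $L_n$, so $J\subset H_n$. Since $-1\notin J$, it embeds in $H_n/\{\pm1\}$. Hence $J$ is cyclic.

If a prime $p$ divided $n/c$ and $p^2$ divided $n$, we would have $J_p\subset J\subset H_n$, and $n$ would be null. Thus $n/c$ is squarefree and prime to $c$, and $J\cong G_{n/c}$. This group is cyclic only if $n/c$ is $1$ or an odd prime. Such a number is determined by its Euler function, and
\[
\varphi(n/c)=\frac{\varphi(n)}{\varphi(c)}=\frac{2k\,[\mathbb Q(\sigma):\mathbb Q]}{\varphi(c)} .
\]
So $\sigma$ belongs to only one level of period $k$. By Lemma~\ref{l:gauss}(b), it belongs to only one orbit of that level.
\end{proof}

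\subsection{The periods that have a carrier}

\begin{theorem}\label{t:exist}
A period $k\ge2$ has a $\sigma$-carrier if and only if either $k\in\{3,6,9,10,20\}$, or
\[
\gcd(k,4^k-1)=1\quad\text{and}\quad u_k\le1 .
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{t:roots}, a carrier exists if and only if $\nu_k\le1$ and $u_k\le1$. If a level $n$ of period $k$ is null at $p$, then $p\mid k$ by Eq.~(\ref{alt}), and $p\mid n\mid4^k-1$. So $\nu_k=0$ when $\gcd(k,4^k-1)=1$, which settles these periods.

Now let a prime $p$ divide $\gcd(k,4^k-1)$, and write $k=pj$. Since $2^k\equiv2^j\pmod p$, the prime $p$ divides one of the numbers $2^j\pm1$. Call that number $N$. The case $N=2^2-1$ gives $k=6$, and we set it aside. In every other case $N>2^i+1$ for $1\le i<j$, so $k(N)=j$. Also $pN>2^j+1$, so $k(pN)\ne j$. By Eq.~(\ref{alt}), the level $pN$ is null at $p$ and has period $k$. Therefore
\begin{equation}
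\nu_k\ \ge\ e_{pN}=\frac{\varphi(N)}{2j}. \label{lower}
\end{equation}
The right side is an integer. It exceeds $1$ for $j\ge9$, because $\varphi(N)\ge\sqrt N$ for odd $N$. Inspection of $2^j\pm1$ for $j\le8$ shows that it equals $1$ only for $N=3,5,7,9,15$. These values give $k=3$, $10$, $21$, $9$, and $12$ or $20$, respectively. Thus $\nu_k\ge2$ unless $k\in\{3,6,9,10,12,20,21\}$.

For $k=21$ we may choose $p=3$ and $N=129$ instead, and Eq.~(\ref{lower}) gives $\nu_{21}\ge6$. For $k=12$, the levels $35$ and $39$ give $u_{12}\ge2$. Neither period has a carrier.

Each of $k=3,6,9,10,20$ has a single odd prime factor $p$. A null level of period $k$ must be $p$ times a level of period $k/p$ divisible by $p$. By Eq.~(\ref{low}) there is none for $k=6$. For $k=3,9,10,20$ the only ones are $9,27,25,75$, and each is a single orbit. Finally, for these five periods the equation $(p-1)(q-1)=2k$ has at most one solution in odd primes $p<q$. Hence all five have carriers.
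\end{proof}

Note that $u_k=0$ for odd $k$. Together with Fermat's little theorem, this shows that every prime period has a carrier. Up to $k=30$, the periods without one are
\[
12,\ 15,\ 18,\ 21,\ 24,\ 27,\ 30 .
\]
The condition on $u_k$ cannot be dropped. The period $k=1196=4\cdot13\cdot23$ is prime to $4^k-1$, because $k(13)=6$ and $k(23)=11$ do not divide it. However, $2$ has orders $23$, $52$, $4$, $299$ modulo $47$, $53$, $5$, $599$. So the levels $47\cdot53$ and $5\cdot599$ are both single orbits of period $1196$ with $\sigma=-1$.

\begin{theorem}\label{t:density}
The periods that have a $\sigma$-carrier possess a natural density $\delta$, and $0.51<\delta<0.59$.
\end{theorem}

The proof is given in Appendix~\ref{a:density}. One might hope to rescue the missing periods by recording also the sums of squares, of cubes, and so on. This does not work.

\begin{corollary}\label{c:poly}
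For every $D$, there is a set of periods of positive density, each having two distinct orbits $O,O'$ with $\sum_{x\in O}P(x)=\sum_{x\in O'}P(x)$ for all polynomials $P$ of degree at most $D$.
\end{corollary}

\begin{proof}
Fix a prime $p>\max(D,7)$, and let $k$ be any multiple of $p\,k(p)$. Then $p\mid\gcd(k,4^k-1)$. The number $N$ in Eq.~(\ref{lower}) is divisible by $p$, so it is none of $3,5,7,9,15$. Thus level $pN$ has at least two orbits, each a union of $k/p$ fibers of $T_p$. By Newton's identities, the power sums of order less than $p$ of the roots of $T_p(x)-v$ do not depend on $v$.
\end{proof}

\subsection{A carrier for every period}

The sum $\sigma_O$ is a linear form in the coefficients of $o_O(x)$. We replace it by another linear form, $\rho_O$, or by the sum $\tau_O$ of a rational observable:
\[
\rho_O=\prod_{x\in O}(2x+5)=(-2)^k\,o_O(-5/2),\qquad \tau_O=\sum_{x\in O}\frac1{2x+5}.
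\]

\begin{theorem}\label{t:universal}
If $O\ne O'$ are periodic orbits of Eq.~(\ref{map}), of equal or different periods, then $\rho_O\ne\rho_{O'}$ and $\tau_O\ne\tau_{O'}$. Consequently, for every $k$, all period-$k$ orbits are encoded by the following doublet with integer coefficients:
\begin{equation}
\Psi_k(x,\rho)=\sum_O o_O(x)\prod_{O'\ne O}(\rho-\rho_{O'}),\qquad
\mathbb P_k(\rho)=\prod_O(\rho-\rho_O). \label{doublet}
\end{equation}
\end{theorem}

\begin{proof}
The choice of observable comes from the identity
\[
2X(z)+5=(2-z)(2-z^{-1}).
\]
Let $O$ and $O'$ have levels $n\ge m$. Level $1$ has only one orbit, so $n\ge3$. Fix a point $X(z)\in O$.

The Bang--Zsigmondy theorem \cite{zsig} states that for each $n\ne1,6$ there is a prime $q$ modulo which $2$ has order exactly $n$. Such a prime exceeds $n$, so it does not divide $nm$. It divides the cyclotomic value $\Phi_n(2)$, which is the norm of $2-z$. Hence some prime ideal $\mathfrak q$ of $\mathbb Z[\zeta_{nm}]$ above $q$ contains $2-z$.

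The $nm$-th roots of unity remain distinct modulo $\mathfrak q$. So, for any such root $w$, the number $2X(w)+5$ lies in $\mathfrak q$ if and only if $w=z^{\pm1}$, that is, $X(w)=X(z)$. It follows that $\rho_O\in\mathfrak q$ and $\rho_{O'}\notin\mathfrak q$. Likewise, exactly one term of $\tau_O$ has negative valuation at $\mathfrak q$, while no term of $\tau_{O'}$ does. The last assertion follows as for Eq.~(\ref{interp}).
\end{proof}

For example, the two period-$12$ orbits with $\sigma=-1$ have $\rho=\Phi_{35}(2)=8727391$ and $\rho=\Phi_{39}(2)=9588151$.

The doublet can be obtained without knowing any orbit, by the standard device of rational univariate representations \cite{rouillier}. Let $D_k(y)=\pm\prod_{j\mid k}(f^j(y)-y)^{\mu(k/j)}$ be the monic polynomial whose roots are the period-$k$ points. Each orbit supplies $k$ of these roots, so
\begin{equation}
\operatorname{Res}_y\Big(D_k(y),\ \rho-\prod_{i=0}^{k-1}\big(2f^i(y)+5\big)+\varepsilon\prod_{i=0}^{k-1}\big(x-f^i(y)\big)\Big)
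=\mathbb P_k^{\,k}+k\,\varepsilon\,\mathbb P_k^{\,k-1}\Psi_k+O(\varepsilon^2). \label{res}
\end{equation}
With $\sum_i f^i(y)$ in place of the first product, the same formula gives the $\sigma$-carrier of every period allowed by Theorem~\ref{t:exist}.

\section{Orbital inheritance}

The basic example of inheritance in Ref.~\cite{g20} reads $C_{63}(x)=C_{21}(x^3-3x)$. In general, let $A(x)$ be a polynomial whose roots are periodic points of $f_a$, and let $g$ be a polynomial of degree at least $2$. We call $A(g(x))$ an {\sl heir} of $A$ if all its roots are periodic too.

Call a fiber $g^{-1}(v)$ {\sl periodic} if it consists of periodic points. The point at infinity is not counted as periodic. An heir provides one periodic fiber for each distinct root of $A$. A single periodic fiber imposes no structure on $g$, since its points may be chosen at will. Two fibers already do.

\begin{theorem}\label{t:rigid}
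Let $g\in\mathbb C[x]$ have degree $d\ge2$, and consider the periodic points of $f_a(x)=a-x^2$.
\begin{enumerate}
\item[(i)] Let $a$ be transcendental, or a fraction with even numerator and odd denominator. If $g$ has two periodic fibers, then $d$ is odd and, for some constants $\alpha,\beta$,
\[
a=2\ \text{ and }\ g=\alpha T_d+\beta,\qquad\text{or}\qquad a=0\ \text{ and }\ g=\alpha x^d+\beta .
\]
\item[(ii)] Let $a$ be a fraction with odd numerator and odd denominator. Then $g$ has at most three periodic fibers.
\end{enumerate}
In particular, for an integer $a\ne0,2$, no orbit or cluster with at least four points has an heir.
\end{theorem}

Conversely, for $a=2$ and odd $d$, Eq.~(\ref{fiber}) shows that the fiber of $T_d$ over any periodic point is periodic. The same holds for $a=0$ and $x^d$.

The proof needs two lemmas. Let $\mathbb K$ be the field generated over $\mathbb Q(a)$ by all periodic points. Put $F=f_a$ in case (i), and $F=f_a\circ f_a$ in case (ii). The first lemma is the standard property of lifts of Frobenius \cite{ms,xie}.

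\begin{lemma}\label{l:frob}
There is an automorphism $\theta$ of $\mathbb K$, fixing $\mathbb Q(a)$, such that $\theta(b)=F(b)$ for every periodic point $b$.
\end{lemma}

\begin{proof}
Embed $\mathbb Q(a)$ in the $2$-adic field $\mathbb Q_2$. If $a$ is transcendental, do so by sending it to a transcendental element of $2\mathbb Z_2$. Extend the embedding to one of $\mathbb K$ in $\overline{\mathbb Q}_2$. Then $F(x)\equiv x^q\pmod 2$, with $q=2$ in case (i) and $q=4$ in case (ii).

The polynomial $F^j(x)-x$ has leading coefficient $\pm1$, and its reduction $x^{q^j}-x$ is separable. By Hensel's lemma, its roots are integers of the maximal unramified extension of $\mathbb Q_2$, and they have distinct residues. Let $\theta$ be the automorphism of that extension which induces $x\mapsto x^q$ on residues. Both $\theta$ and $F$ permute the roots, and they agree modulo $2$. So they agree on the roots, for every $j$.
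\end{proof}

We write $P^\theta$ for the result of applying $\theta$ to the coefficients of $P$. The second lemma rests on the classical Pell equation for Chebyshev polynomials.

\begin{lemma}\label{l:pell}
Let $a\ne0$. Let $U,V$ be odd monic polynomials of degree $d\ge3$ such that
\begin{equation}
V(a-x^2)=\kappa-U(x)^2 \label{UV}
\end{equation}
for a constant $\kappa$. Then $V(y)=E(y):=(a/2)^d\,T_d(2y/a)$. If moreover $U=V$, then $a=2$.
\end{lemma}

\begin{proof}
Write $U(x)=xR(x^2)$. Equation~(\ref{UV}) becomes $V(y)-\kappa=(y-a)R(a-y)^2$. Since $V$ is odd, replacing $y$ by $-y$ gives $V(y)+\kappa=(y+a)R(a+y)^2$. Multiplying, we get
\[
V^2-(y^2-a^2)S^2=\kappa^2,\qquad S(y)=R(a-y)R(a+y).
\]
Here $\kappa\ne0$, because $y^2-a^2$ is not a square. Substitute $y=\frac a2(z+z^{-1})$. The two Laurent polynomials $V\pm\frac a2(z-z^{-1})S$ have product $\kappa^2$, so they are monomials. They are exchanged by $z\mapsto z^{-1}$. Hence $V$ is a constant multiple of $z^m+z^{-m}$ for some $m$. Being monic of degree $d$, it equals $E$.

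If $U=V$, then $E(x^2-a)=E(x)^2-\kappa$. Since $E(y)=y^d-\frac14da^2y^{d-2}+\cdots$, the coefficients of $x^{2d-2}$ give $-da=-\frac12da^2$. Thus $a=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rigid}]
(i) Let $P_1,P_2\in\mathbb K[x]$ be the monic polynomials of degree $d$ whose roots are the two fibers, with multiplicities. Then $g=\alpha P_1+\text{const}$, and $P_1-P_2=c$ is a nonzero constant. Letting $b$ run over the roots of $P_i$, Lemma~\ref{l:frob} gives
\begin{equation}
P_i^\theta(a-x^2)=\prod_b\big(f_a(x)-f_a(b)\big)=\prod_b(b^2-x^2)=P_i(x)P_i(-x). \label{norm}
\end{equation}
Subtracting the identities for $i=1$ and $i=2$, we find
\[
\theta(c)=c\,\big(P_1(x)+P_1(-x)\big)-c^2 .
\]
So the even part of $P_1$ is constant. Hence $d$ is odd, and $Q=P_1-P_1(0)$ is an odd monic polynomial. Equation~(\ref{norm}) now reads
\begin{equation}
Q^\theta(a-x^2)=\kappa-Q(x)^2 \label{Q}
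\end{equation}
for a constant $\kappa$.

If $a\ne0$, Lemma~\ref{l:pell} gives $Q^\theta=E$. The coefficients of $E$ are fixed by $\theta$, so $Q=E$ as well. Then $a=2$ and $Q=T_d$.

If $a=0$, suppose that $Q$ has a second highest term $\lambda x^j$. The right side of Eq.~(\ref{Q}) then contains the term $-2\lambda x^{d+j}$. The left side has no term of degree strictly between $2j$ and $2d$. This contradiction shows that $Q=x^d$.

(ii) Suppose that there are four periodic fibers. As before, they are the root sets of $P-v_1,\dots,P-v_4$, with $P\in\mathbb K[x]$ monic and the $v_i\in\mathbb K$ distinct. The polynomial $w-F(x)$ is monic of degree $4$ in $x$. Therefore
\[
M(u,w)=\prod_{F(y)=w}\big(u-P(y)\big)
\]
lies in $\mathbb K[u,w]$ and is monic of degree $4$ in $u$. With $b$ running over the roots of $P-v_i$,
\[
M(v_i,w)=\prod_b\ \prod_{F(y)=w}(b-y)=\prod_b\big(w-F(b)\big)=P^\theta(w)-\theta(v_i).
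\]
Thus $M(u,w)-P^\theta(w)-u^4$ has degree at most $3$ in $u$, and it is independent of $w$ at four values of $u$. By interpolation, it is independent of $w$ for all $u$. So $M(u,w)=P^\theta(w)+h(u)$, with $h\in\mathbb K[u]$ a monic quartic.

Setting $u=P(x)$ and $w=F(x)$ gives $h(P(x))=-P^\theta(F(x))$. Add a constant to $P$ to remove the cubic term of $h$. The resulting polynomial $Q$ satisfies
\begin{equation}
Q(x)^4-2\kappa\,Q(x)^2+\lambda_1Q(x)+\lambda_0=-Q^\theta(F(x)) \label{quartic}
\end{equation}
for constants $\kappa,\lambda_1,\lambda_0$. The right side is even in $x$.

Write $Q(-x)=(-1)^dQ(x)+B(x)$, with $\deg B<d$. If $B\ne0$, then $Q(-x)^4-Q(x)^4$ has degree at least $3d$. The other terms on the left of Eq.~(\ref{quartic}) have degree at most $2d$ and cannot cancel it. Hence $Q$ is even or odd. If $Q$ were even, some periodic fiber would contain two distinct points $\pm b$. These have the same image under $f_a$, which is impossible for distinct periodic points. So $Q$ is odd, $d$ is odd, and $\lambda_1=0$.

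Since $Q^2$ is even, there is a monic polynomial $W$ of degree $d$ with
\[
W(a-x^2)=\kappa-Q(x)^2 .
\]
With $y=a-x^2$, Eq.~(\ref{quartic}) becomes
\[
Q^\theta(a-y^2)=(\kappa^2-\lambda_0)-W(y)^2 .
\]
Thus $W^2$ is even, and $W$, having odd degree, is odd. Lemma~\ref{l:pell} applies to both of the last two identities and gives $W=E=Q^\theta$. Its final assertion, applied to the second identity, forces $a=2$. This contradicts the hypothesis on $a$.
\end{proof}

For Eq.~(\ref{map}), a few more fibers remove the affine freedom and rule out rational substitutions.

\begin{corollary}\label{c:rational}
Let $a=2$, and let $g$ be a rational function of degree $d\ge1$. Then $d$ is odd and $g=T_d$ in each of the following cases:
\begin{enumerate}
\item[(a)] $g$ is a polynomial, and its fibers over three periodic points are periodic;
\item[(b)] the fibers of $g$ over five periodic points are periodic.
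\end{enumerate}
The numbers three and five cannot be lowered.
\end{corollary}

\begin{proof}
(a) We have $g=\alpha T_d+\beta$ with $d$ odd, by Theorem~\ref{t:rigid} or trivially if $d=1$. The map $y\mapsto\alpha y+\beta$ sends three periodic points to periodic points, so $\alpha,\beta\in\mathbb K$. At those points Lemma~\ref{l:frob} gives
\[
\theta(\alpha)(2-y^2)+\theta(\beta)=2-(\alpha y+\beta)^2 .
\]
Both sides are quadratic in $y$, so they are identical. The linear terms give $\beta=0$, and then the constant terms give $\alpha=1$.

(b) Let $v_1,\dots,v_5$ be the five points. The function $(g-v_1)/(g-v_2)$ has its zeros and poles in $\mathbb K$, and takes a nonzero value of $\mathbb K$ on the third fiber. Hence $g\in\mathbb K(x)$.

If $g$ takes the value $v_i$ at $b$ with multiplicity $m$, then $g^\theta$ takes the value $f(v_i)$ at $f(b)$ with multiplicity $m$. So $g^\theta\circ f-f\circ g$ vanishes at $b$ to order at least $m$. This function has degree at most $4d$ and at least $5d$ zeros, so it is zero.

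Let $\Pi$ and $\Pi'$ be the sets of finite poles of $g$ and $g^\theta$. They have the same size, and $\Pi=f^{-1}(\Pi')$. Every finite point except $2$ has two preimages under $f$. Hence both sets are empty, or else $\Pi'=\{2\}$ and $\Pi=\{0\}$. The latter is impossible, since a denominator that is a power of $x$ is unchanged by $\theta$. Thus $g$ is a polynomial, and (a) applies.

For sharpness, $1-T_d$ has periodic fibers over both roots of $C_5=x^2-x-1$. Also, any four periodic points are exchanged in pairs by a M\"obius involution, which may be composed with $T_d$.
\end{proof}

\section{Inheritance systematics for all periods}

\subsection{The complete list}

We return to Eq.~(\ref{map}). The identities in the next theorem are classical; its point is that there are no others.

\begin{theorem}\label{t:list}
Let $m,n\ge5$ be odd, let $g\in\mathbb C[x]$ have degree $d\ge2$, and let $\lambda\in\mathbb C$. The identity $C_m(x)=\lambda\,C_n(g(x))$ holds if and only if $m=dn$, every prime factor of $d$ divides $n$, $\lambda=1$, and either $g=T_d$, or $n=5$ and $g=1-T_d$.
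\end{theorem}

\begin{proof}
Assume the identity. For $n\ge7$, the polynomial $C_n$ has at least three roots, so Corollary~\ref{c:rational} gives $g=T_d$ with $d$ odd.

For $n=5$, Theorem~\ref{t:rigid} gives $g=\alpha T_d+\beta$ with $d$ odd. Now $T_d$ maps the roots of $C_m$ onto a full set of conjugate periodic points, and this set has two elements. The only level with two points is $5$. So $y\mapsto\alpha y+\beta$ permutes the roots of $C_5$, and equals $y$ or $1-y$. Note that $C_5(1-y)=C_5(y)$.

In all cases, therefore, $\lambda=1$ and $C_m=C_n\circ T_d$. The right side vanishes at $X(\zeta_{dn})$, so $m=dn$. Equality of degrees means $\varphi(dn)=d\varphi(n)$, which holds exactly when every prime factor of $d$ divides $n$. Conversely, under this condition $C_{dn}$ divides $C_n\circ T_d$, and both are monic of the same degree.
\end{proof}

Call $C_m$ {\sl inherited} if it satisfies such an identity. Several questions of Ref.~\cite{g20} can now be answered.

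\begin{enumerate}
\item A factor $C_m$ of period $k\ge4$ is inherited if and only if $m$ is not squarefree. The coprime numbers $2^k\pm1$ are themselves levels of period $k$. So inheritance occurs at period $k$ if and only if $4^k-1$ is not squarefree.

\item For $n\ge5$, the primes dividing the discriminant of $C_n$ are those dividing $n$ \cite[Props.~2.15 and 2.16]{wash}. Hence {\sl two factors are joined by a chain of inheritance relations if and only if their discriminants involve the same primes}. Necessity is Theorem~\ref{t:list}. For sufficiency, pass through the level $\operatorname{lcm}(m,n)$. This proves the conjecture of Ref.~\cite{g20} in terms of chains, together with its converse. A direct relation need not exist: the levels $3^2\cdot7\cdot43$ and $3\cdot7^2\cdot43$ both have period $42$, and neither divides the other.

\item An individual orbit of period $k\ge4$ is the heir of a single orbit of period at least $2$ if and only if its sum is $0$. Indeed, by Theorem~\ref{t:rigid} such an heir is a polynomial in some $T_d$ with $d\ge3$, so its sum vanishes. Conversely, if its level is null at $p$, then $o_O=o_{T_p(O)}\circ T_p$, and $k/p\ge2$ by Eq.~(\ref{low}). Thus the multiple root at $\sigma=0$, which destroys carriers, is itself caused by inheritance.

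\item Table~\ref{tab} gives the outcome for $12\le k\le20$. Of the four periods proposed in Ref.~\cite{g20}, periods $14$ and $16$ have no inherited factor, while $15$ and $18$ have three and eleven. At period $12$ we recover the five relations found there, and also $C_{45}=C_{15}\circ T_3$, whose ancestor has period $4$.
\end{enumerate}

\begin{table}[tb]
\centering
\caption{Inheritance and carriers for $12\le k\le20$. The inherited factors correspond to the divisors of $2^k\pm1$ that have period $k$ and are not squarefree.}\label{tab}
\medskip
\small
\begin{tabular}{|c||c|c||c|c|c|c|}
\hline
$k$ & $2^k-1$ & $2^k+1$ & Inherited & Null levels & $\nu_k$ & $\sigma$-carrier\\
\hline
12 & $3^2\cdot5\cdot7\cdot13$ & $17\cdot241$ & 6 & 45 & 1 & no\\
13 & $8191$ & $3\cdot2731$ & 0 & none & 0 & yes\\
14 & $3\cdot43\cdot127$ & $5\cdot29\cdot113$ & 0 & none & 0 & yes\\
15 & $7\cdot31\cdot151$ & $3^2\cdot11\cdot331$ & 3 & 99 & 2 & no\\
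16 & $3\cdot5\cdot17\cdot257$ & $65537$ & 0 & none & 0 & yes\\
17 & $131071$ & $3\cdot43691$ & 0 & none & 0 & yes\\
18 & $3^3\cdot7\cdot19\cdot73$ & $5\cdot13\cdot37\cdot109$ & 11 & 189 & 3 & no\\
19 & $524287$ & $3\cdot174763$ & 0 & none & 0 & yes\\
20 & $3\cdot5^2\cdot11\cdot31\cdot41$ & $17\cdot61681$ & 14 & 75 & 1 & yes\\
\hline
\end{tabular}
\end{table}

\subsection{The abundance of inheritance}

Let $I_k$ be the fraction of period-$k$ orbits that belong to inherited factors. Let $\rad N$ be the product of the distinct primes dividing $N$.

\begin{theorem}\label{t:abundance}
For $k\ge4$,
\begin{equation}
\left|\,I_k-1+\frac{\rad(2^k-1)+\rad(2^k+1)}{2^{k+1}}\right|\le2^{1-k/2}, \label{Ik}
\end{equation}
and $\limsup I_k=1$. The number of orbits that are heirs of a single orbit is only $\nu_k\le2^{k/3}$.
\end{theorem}

\begin{proof}
There are $2^k$ points of period dividing $k$. Put $r_\pm=\rad(2^k\pm1)$. For odd $r$, exactly $(r+1)/2$ points have level dividing $r$. Since $r_+$ and $r_-$ are coprime, $(r_++r_-)/2$ of the $2^k$ points have squarefree level. Fewer than $2^{1+k/2}$ of the $2^k$ points have period less than $k$. Discarding them changes any proportion by at most $2^{1-k/2}$. This proves Eq.~(\ref{Ik}).

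For $k=21^t$ with $t\ge1$, we have $3^{t+1}\mid2^k+1$ and $7^{t+1}\mid2^k-1$. So $I_k\to1$ along this sequence.

If a period-$k$ point has a level that is null at $p$, then $T_p$ maps it to a point of period $k/p$. Summing over the odd primes $p\mid k$ gives $k\nu_k\le\sum_p p\,2^{k/p}\le k\,2^{k/3}$.
\end{proof}

By Eq.~(\ref{alt}), an inherited level that is not null has an ancestor of its own period. So counting only such ancestors, as in Ref.~\cite{g20}, changes $I_k$ by an exponentially small amount.

Equation~(\ref{Ik}) shows that $I_k\to1$ if and only if both ratios $(2^k\pm1)/\rad(2^k\pm1)$ tend to infinity. Dominance of inheritance in this sense would imply that only finitely many numbers $2^k-1$ are squarefree, and hence that there are only finitely many Mersenne primes. We expect it to be false, but we have not proved this.

\section{Conclusions and outlook}

For Eq.~(\ref{map}), carriers and inheritance are now classified for all periods. The sum of the orbital points identifies an orbit among those of its period unless it equals $0$ or $-1$. These exceptions are enough to prevent a $\sigma$-carrier for more than two periods in five. The product of $2x+5$ has no exceptions, and Eq.~(\ref{res}) gives its carrier for any period. Inheritance comes only from Chebyshev polynomials, and between clusters it is governed by the square factors of $2^k\pm1$.

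Some questions remain for other parameters. For odd integers $a$, Theorem~\ref{t:rigid} does not exclude ancestors with two or three points. It also does not cover fractions with even denominator. Finally, the proof of Theorem~\ref{t:universal} uses roots of unity. It would be interesting to know whether, for every rational $a$, one observable in $\mathbb Q(x)$ still distinguishes all periodic orbits.

\appendix

\section{Proof of Lemma~\ref{l:gauss}}\label{a:gauss}

(a) Let $z$ have order $n$. As $h$ runs over $J_p$, the power $z^h$ runs over the numbers $\omega z$ with $\omega^p=1$. By Eq.~(\ref{fiber}), the orbit of $X(z)$ contains the whole fiber of $T_p$ through $X(z)$. The $p$ points of this fiber are distinct, because $z^{2p}\ne1$. Their sum is $0$, since $T_p$ has no term of degree $p-1$.

(b) Let $\chi$ be a character of $G_n/H_n$. View it as a Dirichlet character modulo $n$, induced by a primitive character $\chi^*$ of conductor $c$. The classical formula for Gauss sums \cite[Thm.~9.10]{mv} gives
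\begin{equation}
\sum_{b\in G_n/H_n}\chi(b)\eta_b=\sum_{u\in G_n}\chi(u)\zeta_n^u=\mu(n/c)\,\chi^*(n/c)\,\mathcal G(\chi^*), \label{gs}
\end{equation}
where the primitive Gauss sum $\mathcal G(\chi^*)$ has modulus $\sqrt c$. Call $\chi$ {\sl good} if it is nontrivial on $J_p$ for every $p$ with $p^2\mid n$. For good $\chi$, none of these primes divides $n/c$. So $n/c$ is squarefree and prime to $c$, and the sum in Eq.~(\ref{gs}) is nonzero.

The groups $J_p$ have distinct prime orders and none lies in $H_n$, so their product embeds in $G_n/H_n$. Let $\chi$ be any character of $G_n/H_n$. Since every $p\ge3$, there is a character $\chi_1$ that differs on each $J_p$ from both $1$ and $\chi^{-1}$. Then $\chi_1$ and $\chi\chi_1$ are good. Hence good characters exist and generate the whole character group.

Their existence shows that the conjugate numbers $\eta_b$ are nonzero. If $\eta_{tb}=\eta_b$ for one $b$, conjugation gives the same equality for all $b$. Equation~(\ref{gs}) then forces $\chi(t)=1$ for all good $\chi$, so $t\in H_n$. Thus the $e_n$ conjugates are distinct, and each generates $L_n$. \qed

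\section{The density of periods that have a carrier}\label{a:density}

If $u_k>0$, then $2k$ is a value of Euler's function. These values have density zero \cite{pillai}. By Theorem~\ref{t:exist}, it therefore suffices to study the integers with $\gcd(k,4^k-1)=1$. Sanna \cite{sanna} proved that sets of this type have a positive density. We need explicit bounds, and argue directly.

For an odd prime $p$, the period $k(p)$ divides $(p-1)/2$. So $p$ divides $\gcd(k,4^k-1)$ if and only if $k$ is a multiple of $\ell_p=p\,k(p)$.

Fix $j\ge22$. The primes with $k(p)=j$ are congruent to $1$ modulo $2j$, and their product divides $4^j-1$. Their number $t$ is thus at most $j\ln4/\ln44<j/e$. If $t\ge1$, their reciprocals sum to at most $(1+\ln t)/(2j)\le(\ln j)/(2j)$. Consequently,
\begin{equation}
\sum_{k(p)\ge22}\frac1{\ell_p}\le\sum_{j\ge22}\frac{\ln j}{2j^2}\le\frac{1+\ln21}{42}<0.0963 . \label{tail}
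\end{equation}
Avoiding the multiples of finitely many $\ell_p$ is a periodic condition. The multiples of the others have upper density at most a tail of the convergent series $\sum1/\ell_p$. Hence the density $\delta$ exists.

The primes $3,5,17,11,31$ give $\ell_p=3,10,68,55,155$. Treating the multiples of $5$ separately, the integers divisible by none of these five numbers have density
\[
\delta_0=\frac23\left(\frac45\cdot\frac{67}{68}+\frac1{10}\cdot\frac{10}{11}\cdot\frac{30}{31}\right)=0.5841\ldots
\]
This is an upper bound for $\delta$.

Primes with $k(p)$ divisible by $3$ or by $10$ exclude nothing new. The other remaining primes with $k(p)\le21$ are read from the factorizations of $2^j\pm1$:
\begin{center}
\begin{tabular}{|c|l||c|l|}
\hline
$k(p)$ & $p$ & $k(p)$ & $p$\\
\hline
7 & 43, 127 & 14 & 29, 113\\
8 & 257 & 16 & 65537\\
11 & 23, 89, 683 & 17 & 43691, 131071\\
13 & 2731, 8191 & 19 & 174763, 524287\\
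\hline
\end{tabular}
\end{center}
For these primes, $\sum1/\ell_p<0.0132$. Finally, the multiples of $\ell_p$ that are not multiples of $3$ have density at most $2/(3\ell_p)$. With Eq.~(\ref{tail}), this gives
\[
\delta\ \ge\ \delta_0-\tfrac23\,(0.0132+0.0963)\ >\ 0.51 ,
\]
which completes the proof of Theorem~\ref{t:density}. \qed

\begin{thebibliography}{99}

\bibitem{g20} J.A.C.~Gallas, Orbital carriers and inheritance in discrete-time quadratic dynamics, {\it Int. J. Mod. Phys. C} {\bf 31}, 2050100 (2020); arXiv:2008.01073.

\bibitem{g20b} J.A.C.~Gallas, Preperiodicity and systematic extraction of periodic orbits of the quadratic map, {\it Int. J. Mod. Phys. C} {\bf 31}, 2050174 (2020); arXiv:2010.04013.

\bibitem{morton} P.~Morton, Arithmetic properties of periodic points of quadratic maps, II, {\it Acta Arith.} {\bf 87}, 89 (1998).

\bibitem{eg02} A.~Endler and J.A.C.~Gallas, Arithmetical signatures of the dynamics of the H\'enon map, {\it Phys. Rev. E} {\bf 65}, 036231 (2002).

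\bibitem{kosunen} P.~Kosunen, Uniqueness of the sum of points of the period five cycle of quadratic polynomials, arXiv:1803.09481 (2018).

\bibitem{epl} J.A.C.~Gallas, Nonlinear dependencies between sets of periodic orbits, {\it Europhys. Lett.} {\bf 47}, 649 (1999).

\bibitem{pre} J.A.C.~Gallas, Infinite hierarchies of nonlinearly dependent periodic orbits, {\it Phys. Rev. E} {\bf 63}, 016216 (2000).

\bibitem{evans} R.J.~Evans, Generalized cyclotomic periods, {\it Proc. Amer. Math. Soc.} {\bf 81}, 207 (1981); Period polynomials for generalized cyclotomic periods, {\it Manuscripta Math.} {\bf 40}, 217 (1982).

\bibitem{dgv} H.G.~Diamond, F.~Gerth III and J.D.~Vaaler, Gauss sums and Fourier analysis on multiplicative subgroups of $\mathbb Z_q$, {\it Trans. Amer. Math. Soc.} {\bf 277}, 711 (1983).

\bibitem{ms} A.~Medvedev and T.~Scanlon, Invariant varieties for polynomial dynamical systems, {\it Ann. of Math.} {\bf 179}, 81 (2014); arXiv:0901.2352.

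\bibitem{xie} J.~Xie, Algebraic dynamics of the lifts of Frobenius, {\it Algebra Number Theory} {\bf 12}, 1715 (2018); arXiv:1602.04253.

\bibitem{bs} F.~Beukers and C.J.~Smyth, Cyclotomic points on curves, in {\it Number Theory for the Millennium I} (A K Peters, Natick, 2002), p.~67.

\bibitem{berceanu} B.R.~Berceanu, A complete presentation of $(\mathbb C[X],\circ)$, arXiv:2410.12447 (2024).

\bibitem{lehmer} D.H.~Lehmer, A note on trigonometric algebraic numbers, {\it Amer. Math. Monthly} {\bf 40}, 165 (1933).

\bibitem{zsig} K.~Zsigmondy, Zur Theorie der Potenzreste, {\it Monatsh. Math. Phys.} {\bf 3}, 265 (1892). The case used here is due to A.S.~Bang (1886).

\bibitem{rouillier} F.~Rouillier, Solving zero-dimensional systems through the rational univariate representation, {\it Appl. Algebra Engrg. Comm. Comput.} {\bf 9}, 433 (1999).

\bibitem{wash} L.C.~Washington, {\it Introduction to Cyclotomic Fields}, 2nd edn. (Springer, New York, 1997).

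\bibitem{mv} H.L.~Montgomery and R.C.~Vaughan, {\it Multiplicative Number Theory I: Classical Theory} (Cambridge University Press, Cambridge, 2007).

\bibitem{pillai} S.S.~Pillai, On some functions connected with $\varphi(n)$, {\it Bull. Amer. Math. Soc.} {\bf 35}, 832 (1929).

\bibitem{sanna} C.~Sanna, On numbers $n$ relatively prime to the $n$th term of a linear recurrence, {\it Bull. Malays. Math. Sci. Soc.} {\bf 42}, 827 (2019); arXiv:1703.10478.

\end{thebibliography}

\end{document}
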